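\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp Bounds for Regression Kink Designs\\ under Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what a regression kink design identifies when units sort around the kink. The customary test for a smooth density certifies identification if all types sort in the same direction in response to the treatment. The restrictions that validate the corresponding test in discontinuity designs are of no help. When the density has a kink, we give sharp bounds on average and quantile effects as monotone envelopes of one observable function. We also give the sharp bounds on the average effect, in closed form, for every limit on the amount of sorting in the opposite direction.
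\end{abstract}

A regression kink (RK) design recovers the effect of a policy from a change in the slope of its assignment rule. It requires the composition of the population to vary smoothly through the kink. Researchers therefore test whether the density of the running variable is smooth. The theory of the design answers neither of the questions that this test raises. Does passing it imply identification? What can be learned after failing it?

In this study, we answer both questions for the sharp design with a bounded continuous outcome. We allow the density of each unobserved type to have its own kink, and we characterize the identified set.

Unemployment insurance shows why the questions matter. Benefits rise with past earnings up to a cap, and the sample usually consists of claimants. If more generous benefits induce more people to claim (Anderson and Meyer 1997), the claiming rate inherits the kink of the benefit formula. No one needs to control their earnings for this to happen. The change in the slope of the mean outcome then mixes the effect of benefits with a change in who is observed.

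Formally, we attach to each type a \emph{sorting response}, which is the kink in its density per unit of kink in the treatment. Their sum is the kink $k$ of the observed density. If the responses share a sign, then $k=0$ forces each of them to vanish. If $k\ne0$, the joint distribution of the outcome and the running variable supplies a function $A$, and the unknown cumulative response is a monotone function lying in a band around $A$. The largest and smallest such functions give the sharp bounds.

We then drop the common sign. Given an upper limit $\Gamma$ on the total response in the opposite direction, we find the smallest $\Gamma$ that the data allow and the exact bounds for every larger value. Researchers can thus report how much two-sided sorting is needed to overturn a conclusion.

\section{Related literature and our contributions}

RK designs have been applied to student aid (Nielsen, S\o rensen and Taber 2010) and unemployment insurance (Landais 2015), among other programs. We add to two lines of work.

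The first concerns identification at a kink. Card, Lee, Pei and Weber (2015) identify an average marginal effect when every type has a smooth density, and deduce that the observed density is smooth. Chiang and Sasaki (2019) extend identification to quantile effects, and Ganong and J\"ager (2018) study inference. These results assume sorting away. Gelber, Jones, Sacks and Song (2021) use a kink in participation to measure the participation response itself. We identify the effect on a separate outcome in the presence of such a response. To our knowledge, ours are the first sharp bounds for kink designs with sorting.

The second concerns manipulation and selection. For discontinuity designs, McCrary (2008) proposes the density test, and Gerard, Rokkanen and Rothe (2020) obtain sharp bounds by trimming, as in Horowitz and Manski (1995) and Lee (2009). Ishihara and Sawada (2020) show that the density test implies identification under one-sided manipulation, because contributions of a common sign cannot cancel. Theorem \ref{thm:test} applies that argument to slopes, where the required restriction turns out to be a different one. Trimming does not carry over directly, since the share of units to be trimmed is zero at a kink. We combine sorting with restrictions on responses in the manner of Manski (1997), and report breakdown values in the manner of Masten and Poirier (2020). Our proof for general $\Gamma$ solves a total variation problem one level set at a time, a device familiar from Chan and Esedoglu (2005). Its solutions resemble the area openings of Vincent (1993).

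\section{Identification conditions with sorting}

The running variable is $R$, and the kink is at $0$. The treatment is $b(R)$, with $b(0)=0$. For a function $F$ of $r$, write $\Delta F=F'(0_+)-F'(0_-)$, and let $s=\Delta b\neq0$. A unit of unobserved type $U$ has the outcome
\[
Y=y(b(R),R,U)\in[0,1].
\]
Let $f(r,u)$ be the density of $(R,U)$ with respect to $dr\,\lambda(du)$, where $R$ is the value realized after any manipulation or selection. Let $f_R$ be its marginal. We divide all densities by $f_R(0)>0$, so that $f_R(0)=1$.

Assumption \ref{ass:reg} in the Appendix is maintained throughout. It makes $y$ differentiable at the kink and makes $f(\cdot,u)$ continuous with one-sided derivatives there. Put $Y_0(u)=y(0,0,u)$ and $D(u)=\partial_by(0,0,u)$. Our targets are
\[
\theta=E[D\mid R=0],\qquad \tau(y)=E[D\mid Y_0=y,R=0].
\]
The first is the parameter of Card et al.\ (2015). The second is the marginal effect on the quantile located at $y$ (Hoderlein and Mammen 2007). Let $q$ be the density of $Y$ given $R=0$, and let $\bar Y$ be its mean.

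The sorting response of type $u$ and its cumulative version are
\[
e(u)=\frac{\Delta f(\cdot,u)}{s},\qquad G(y)=\int_{\{Y_0\le y\}}e\,d\lambda .
\]
The standard model has $e=0$. The data reveal
\[
A(y)=\frac{\Delta\bigl[f_R(\cdot)P(Y\le y\mid R=\cdot)\bigr]}{s},\qquad
k=A(1)=\frac{\Delta f_R}{s},
\]
as well as the usual estimand $\theta_{RK}=\Delta E[Y\mid R=\cdot]/s$.

\begin{proposition}\label{prop:dec}
We have $k=\int e\,d\lambda$ and, for almost every $y$,
\begin{equation}\label{eq:dec}
q(y)\tau(y)=G(y)-A(y).
\end{equation}
Consequently $\theta=\int_0^1(G-A)\,dy$. Moreover, $\theta_{RK}=\theta+\int(Y_0-\bar Y)e\,d\lambda$.
\end{proposition}

\begin{proof}
Take $\varphi\in C^1[0,1]$ and let $M_\varphi(r)=f_R(r)E[\varphi(Y)\mid R=r]$. With $C=\partial_ry(0,0,\cdot)$, we have uniformly in $u$, as $r\to0_\pm$,
\[
\varphi\bigl(y(b(r),r,u)\bigr)=\varphi(Y_0)+r\varphi'(Y_0)\bigl(b'(0_\pm)D+C\bigr)+o(|r|).
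\]
Multiply by $f(r,u)$, integrate, and subtract the left derivative from the right derivative. The term in $C$ cancels, leaving
\begin{equation}\label{eq:phi}
\int_0^1\varphi\,dA=\frac{\Delta M_\varphi}{s}=\int_0^1\varphi'\tau q\,dy+\int\varphi(Y_0)e\,d\lambda .
\end{equation}
The choice $\varphi=1$ gives $k=\int e\,d\lambda$. Integration by parts then turns \eqref{eq:phi} into $\int\varphi'(\tau q-G+A)\,dy=0$ for all $\varphi$, which is \eqref{eq:dec}. Finally, the quotient rule gives $\theta_{RK}=\int y\,dA-\bar Yk$. Now apply \eqref{eq:phi} with $\varphi(y)=y$.
\end{proof}

The density test examines the integral of $e$, whereas the bias is a weighted integral of $e$. The first can vanish while the second is large, even if all manipulators move in the same direction.

\begin{example}\label{ex:cross}
Let $Y=U$ be uniform on $[0,1]$, so that the treatment has no effect. Before manipulation, $R$ is uniform and independent of $U$. Units with $U<1/2$ at a small $r<0$ move far to the right with probability $\gamma|r|$. Units with $U\ge1/2$ arrive from far to the left at small $r>0$, with density $\gamma r$. Near the kink,
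\[
f(r,u)=1+\gamma r\,1\{r<0,\,u<1/2\}+\gamma r\,1\{r>0,\,u\ge1/2\}.
\]
Every move crosses the threshold upward, and $f_R(r)=1+\gamma r/2$ is exactly linear. Yet $\theta_{RK}=\gamma/(4s)$, which can be arbitrarily large. Departures on the left and arrivals on the right reinforce each other in the level of a density, but offset each other in its kink.
\end{example}

\section{Manipulation-robust RK designs}

What matters at a kink is the sign of the response to the treatment. Suppose that $f(r,u)=F(b(r),r,u)$, where $F$ is differentiable at the kink and describes the density that would result from any given treatment. The chain rule gives $e=\partial_bF(0,0,\cdot)$. Thus $e\ge0$ means that a higher treatment makes no type less likely to be observed at that value of the running variable.

This holds when units value the treatment and choose with some randomness. Let a type draw $J\ge2$ independent offers of $R$ from a smooth density $o(r,u)$. It accepts the offer with the highest utility $v(b(r),r,u)+\xi$, where $v$ is smooth and the shocks $\xi$ are i.i.d.\ with a bounded continuous density. Then
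\[
F(b,r,u)=J\,o(r,u)\,\Psi_u\bigl(v(b,r,u)\bigr),
\]
where $\Psi_u$ is the distribution function of the best rival utility minus one's own shock. Hence $e\ge0$ whenever $\partial_bv\ge0$. A take-up probability that increases with the benefit gives the same conclusion.

We allow for exceptions and limit their total size. Write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\begin{assumption}[Opposing response]\label{ass:sort}
$\int e_-\,d\lambda\le\Gamma$ for a given $\Gamma\in[0,\infty)$.
\end{assumption}

The case $\Gamma=0$ is \emph{one-signed sorting}. Sorting that is mainly of the other sign is covered by replacing $b$ with $-b$.

\begin{assumption}[Effects]\label{ass:eff}
$\tau_L\le D\le\tau_U$ for given $-\infty\le\tau_L\le0\le\tau_U\le\infty$.
\end{assumption}

Infinite limits impose no restriction, and $(\tau_L,\tau_U)=(0,\infty)$ is monotone treatment response. The \emph{identified set} consists of the values of $\theta$ in models that satisfy Assumptions \ref{ass:sort}--\ref{ass:reg} and reproduce the law of $(Y,R)$ conditional on $R$ lying in some neighborhood of $0$.

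\begin{theorem}\label{thm:test}
Suppose that $e\ge0$ almost everywhere or $e\le0$ almost everywhere. If $f_R$ has no kink, then $\theta=\theta_{RK}$ and $\tau=-A/q$. In addition, $E[W\mid R=r]$ has no kink for any bounded covariate $W=w(U)$.
\end{theorem}

When the density does have a kink, define the band
\[
\ell=A+\tau_Lq,\qquad h=A+\tau_Uq,
\]
and its monotone envelopes
\[
\underline G(y)=\max\Bigl\{0,\max_{x\le y}\ell(x)\Bigr\},\qquad
\overline G(y)=\min\Bigl\{k,\min_{x\ge y}h(x)\Bigr\}.
\]

\begin{theorem}\label{thm:one}
Let $\Gamma=0$. The identified set is nonempty if and only if $\underline G\le\overline G$ on $[0,1]$. In that case its closure is
\[
\Bigl[\int_0^1(\underline G-A)\,dy,\ \int_0^1(\overline G-A)\,dy\Bigr].
\]
Furthermore, $(\underline G-A)/q\le\tau\le(\overline G-A)/q$ almost everywhere. Each of these two bounds is a pointwise limit on $(0,1)$ of functions $\tau$ generated by admissible models.
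\end{theorem}

For $\Gamma>0$ we need the level sets of the band. Let $\tilde\ell$ and $\tilde h$ equal $\ell$ and $h$ on $(0,1)$, and set both to $0$ at $y=0$ and to $k$ at $y=1$. A \emph{run at level $z$} is a maximal interval of $\{\tilde h>z\}$. It is \emph{forced} if it meets $\{\tilde\ell>z\}$, and \emph{free} otherwise. Define
\begin{align*}
\Gamma_0&=\int\#\{\text{forced runs at level $z$ that do not contain }1\}\,dz,\\
G_0(y)&=\sup\{z:\ y\text{ lies in a forced run at level }z\},\\
c(t)&=\int\#\{\text{free runs at level $z$ longer than }t\}\,dz .
\end{align*}
All three are functions of the data and of $(\tau_L,\tau_U)$.

\begin{theorem}\label{thm:gen}
The identified set is nonempty if and only if $\Gamma\ge\Gamma_0$. In that case its closure is $[\underline\theta(\Gamma),\overline\theta(\Gamma)]$, where
\begin{equation}\label{eq:main}
\overline\theta(\Gamma)=\int_0^1(G_0-A)\,dy+\int_0^1\min\{c(t),\,\Gamma-\Gamma_0\}\,dt .
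\end{equation}
The lower endpoint is the negative of \eqref{eq:main} computed for the outcome $1-Y$ and the limits $(-\tau_U,-\tau_L)$.
\end{theorem}

The three theorems are proved in the Appendix. In \eqref{eq:main}, an amount $\Gamma_0$ of opposing response is needed just to explain the data. The remainder is spent on the longest free runs first.

For a function $G$ on $[0,1]$, let $V(G)$ be its downward variation, the supremum of $\sum_i(G(y_i)-G(y_{i+1}))_+$ over finite increasing sequences.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item[(i)] Without restrictions on effects, $\Gamma_0=k_-$, and the sharp bounds are
\[
\theta_{RK}-k(1-\bar Y)-\Gamma\ \le\ \theta\ \le\ \theta_{RK}+k\bar Y+\Gamma .
\]
\item[(ii)] Monotone response and one-signed sorting are consistent with the data if and only if $A\le k$ on $[0,1]$. The sharp bounds are then
\[
\int_0^1\Bigl(\max_{x\le y}A(x)-A(y)\Bigr)dy\ \le\ \theta\ \le\ \theta_{RK}+k\bar Y .
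\]
\item[(iii)] The hypothesis $D=0$ is consistent with the data if and only if $V(A)\le\Gamma$.
\end{enumerate}
\end{corollary}

\begin{remark}
Example \ref{ex:cross} reflects a general fact. Suppose we only know that all manipulation crosses the threshold upward, which is the kind of restriction used in discontinuity designs. Then the data say nothing about $\theta$, whether or not the density is smooth. Appendix C proves this.
\end{remark}

\section{Discussion for empirical practice}

\subsection{What to report}

A smooth density certifies the usual estimate under one-signed sorting. Corollary \ref{cor:cases}(i) shows that this conclusion degrades continuously. With $k=0$, the bias is at most $\Gamma$ times the range of the outcome, and that limit is sharp.

If the density has a kink, we recommend plotting $A$. Under one-signed sorting, a treatment with no effect would make $A$ nondecreasing. A decreasing stretch is therefore evidence of an effect, however large $k$ is. This is an infinitesimal counterpart of the nested-density inequalities in Kitagawa (2015). The amount of opposing response needed to explain that evidence away is exactly $V(A)$.

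The shape of $A$ can sign an effect that its integral cannot. Suppose that $q=1$, $\tau(y)=6y(1-y)$ and $G(y)=3y$. Then $\theta=\theta_{RK}=1$, $k=3$ and $A(y)=6y^2-3y$. With $\Gamma=0$ and unrestricted effects, the bounds are $[-1/2,5/2]$. Monotone response raises the lower bound to $1/8$, which is more than truncation at zero would give. For general $\Gamma$, monotone response implies $G\ge\max(A,-\Gamma)$, and this function has downward variation at most $\Gamma$. So
\[
\underline\theta(\Gamma)=\int_0^1(-\Gamma-A)_+\,dy,
\]
which stays positive until $\Gamma$ reaches $V(A)=3/8$.

\subsection{Estimation}

Under one-signed sorting and sign restrictions, the bounds can be estimated at the usual rate for a first derivative.

\begin{proposition}\label{prop:est}
Let $\Gamma=0$, $\tau_L\in\{-\infty,0\}$ and $\tau_U\in\{0,\infty\}$. Suppose that, on each side of $0$, the function $r\mapsto f_R(r)P(Y\le y\mid R=r)$ has an $m$th derivative bounded uniformly in $y$, with $m\ge2$. From $N$ independent observations, both endpoints in Theorem \ref{thm:one} can be estimated with error $O_P(N^{-(m-1)/(2m+1)})$.
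\end{proposition}

\begin{proof}
In this proof, densities are not normalized. Choose a bounded function $K$ supported on $[-1,1]$ such that, for $j=0,\dots,m-1$,
\[
\int_0^1t^jK(t)\,dt=1\{j=1\},\qquad\int_{-1}^0t^jK(t)\,dt=-1\{j=1\}.
\]
By Taylor's theorem, $(N\delta^2)^{-1}\sum_iK(R_i/\delta)1\{Y_i\le y\}$ has mean $sf_R(0)A(y)+O(\delta^{m-1})$, uniformly in $y$. The summands form a VC class with a fixed index and an envelope of $L^2$ norm $O(\sqrt\delta)$. The uniform deviation from the mean is therefore $O_P((N\delta^3)^{-1/2})$ (van der Vaart and Wellner 1996, Theorem 2.14.1).

Take $\delta=N^{-1/(2m+1)}$, and divide by $s$ times a one-sided kernel estimate of $f_R(0)$ of order $m$, whose error is of smaller order. This estimates $A$ uniformly at the stated rate. Changing $A$ by at most $\varepsilon$ changes each envelope by at most $\varepsilon$, and each endpoint by at most $2\varepsilon$.
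\end{proof}

By the last step, any uniform confidence band for $A$ yields a confidence interval for the whole identified set in these cases.

\section{Conclusion}

A kink in the density need not end an RK analysis, and the absence of one does not by itself validate it. Both depend on whether types respond to the treatment with a common sign. If they do, the density test is sufficient, and monotone envelopes give sharp bounds when it fails. If they do not, formula \eqref{eq:main} gives the exact cost of each amount of opposing response.

Our analysis has limits. It excludes bunching at the kink (Saez 2010) and jumps in the densities of types, although jumps of a common sign can be detected by the discontinuity test. It treats a bounded continuous outcome. For fuzzy designs it applies to the reduced form, and we have not derived sharp bounds for the ratio of two kinks.

\appendix

\section{Appendix. Regularity conditions and proofs}

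\begin{assumption}[Regularity]\label{ass:reg}
\begin{enumerate}
\item[(i)] The rule $b$ has finite one-sided derivatives at $0$. As $r\to0_\pm$, we have $f(r,\cdot)=f(0,\cdot)+rg_\pm+o(|r|)$ in $L^1(\lambda)$. We put $\Delta f=g_+-g_-$.
\item[(ii)] Uniformly in $u$, we have $y(b,r,u)=Y_0(u)+bD(u)+rC(u)+o(|b|+|r|)$, where $D$ and $C$ are bounded and $Y_0\in[0,1]$.
\item[(iii)] Near $r=0$, the pair $(Y,R)$ has a density $p(y,r)=q(y)+rp_\pm(y)+o(|r|)$, uniformly in $y\in[0,1]$ as $r\to0_\pm$. Here $q$ is Lipschitz and strictly positive, and $p_\pm$ are bounded.
\end{enumerate}
\end{assumption}

By (iii), $A(y)=s^{-1}\int_0^y(p_+-p_-)\,dx$ is Lipschitz and $A(0)=0$. Since $\tau_L\le0\le\tau_U$, we have $\ell\le\tilde\ell\le A\le\tilde h\le h$ on $[0,1]$. Define the convex set
\[
\mathcal G(\Gamma)=\{G:[0,1]\to\mathbb R:\ \tilde\ell\le G\le\tilde h,\ V(G)\le\Gamma\}.
\]
Its members have $G(0)=0$ and $G(1)=k$, and they have bounded variation.

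We use Banach's indicatrix formula in the following form. For $G$ of bounded variation,
\begin{equation}\label{eq:banach}
V(G)=\int d_z(G)\,dz,
\end{equation}
where $d_z(G)$ is the largest $j$ for which there are $y_1<y_1'<\dots<y_j<y_j'$ with $G(y_i)>z>G(y_i')$ for all $i$. Allowing $G(y_i')=z$ changes $d_z$ only when $z$ is the value of a local minimum, hence for countably many $z$.

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(a)] In every admissible model, $G$ belongs to $\mathcal G(\Gamma)$ once its value at $0$ is set to $0$.
\item[(b)] Every Lipschitz $G\in\mathcal G(\Gamma)$ arises from an admissible model that reproduces the data.
\item[(c)] Every $G\in\mathcal G(\Gamma)$ is the bounded limit of Lipschitz members of $\mathcal G(\Gamma)$, with convergence at each of its continuity points in $(0,1)$.
\end{enumerate}
Hence the identified set is nonempty exactly when $\mathcal G(\Gamma)$ is, and it has the same closure as the interval $\{\int_0^1(G-A)\,dy:G\in\mathcal G(\Gamma)\}$.
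\end{lemma}

\begin{proof}
(a) By \eqref{eq:dec} and Assumption \ref{ass:eff}, $\ell\le G\le h$ almost everywhere. Right-continuity extends this to all of $(0,1)$, and $G(1)=k$. The quantity $V(G)$ is the negative mass of the image of $e\,d\lambda$ under $Y_0$. It is therefore at most $\int e_-\,d\lambda\le\Gamma$.

(b) Put $\tau=(G-A)/q$ and $w=s(G-A)'$. Both are bounded, $\tau_L\le\tau\le\tau_U$, and $\int_0^1w=0$. Let the types be $u\in[0,1]$ with Lebesgue measure, and set
\[
f(r,u)=p(u,r)+r_+w(u).
\]
For small $r$ this is positive and has marginal $f_R$. It satisfies Assumption \ref{ass:reg}(i) with $g_-=p_-$ and $g_+=p_++w$. Thus $e=A'+(G-A)'=G'$, and $\int e_-=V(G)\le\Gamma$.

Define the increasing bijection $T_r$ of $[0,1]$ by
\[
\int_0^{T_r(u)}p(x,r)\,dx=\int_0^uf(r,x)\,dx .
\]
This says that $\int_u^{T_r(u)}p(x,r)\,dx=r_+s\,q(u)\tau(u)$. Since $p(\cdot,r)\to q$ uniformly and $q$ is positive and Lipschitz, we obtain $T_r(u)=u+r_+s\tau(u)+o(|r|)$ uniformly. Now set
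\[
y(b,r,u)=T_r(u)+\tau(u)\bigl(b-b(r)\bigr).
\]
The observed outcome is $T_R(U)$, so $(Y,R)$ has density $p$. Because $b(r)=b'(0_-)r+sr_++o(|r|)$,
\[
y(b,r,u)=u+\tau(u)b-b'(0_-)\tau(u)r+o(|r|).
\]
Assumption \ref{ass:reg}(ii) holds with $Y_0(u)=u$ and $D=\tau$. Assumption \ref{ass:eff} holds, and the cumulative response is $G$.

(c) Let $L$ exceed the Lipschitz constant of $A$, and that of $\ell$ if $\ell$ is finite. In particular $L\ge|k|$. Define
\[
G_1(y)=\inf_{x\in[0,1]}\{G(x)+L|x-y|\},\qquad
G_2(y)=\max\{G_1(y),\,-Ly,\,k-L(1-y)\}.
\]
Then $\ell\le G_1\le G\le h$, and both linear functions in the maximum are at most $A\le h$. So $G_2$ is Lipschitz, lies between $\ell$ and $h$, and has $G_2(0)=0$ and $G_2(1)=k$. As $L\to\infty$, it converges boundedly to $G$ at the continuity points in $(0,1)$.

It remains to prove $V(G_2)\le V(G)$. Take $y_1<y_1'<\dots<y_j<y_j'$ with $G_2(y_i)>z>G_2(y_i')$. The increasing function $k-L(1-y)$ is below $z$ at every $y_i$. The decreasing function $-Ly$ is below $z$ at $y_i$ for $i\ge2$. Hence $G(y_i)\ge G_1(y_i)>z$, with one possible exception: $i=1$ and $-Ly_1>z$. In that case $G(0)=0>z$, and we replace $y_1$ by $0$.

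For each $i$, choose $x_i$ with $G(x_i)+L|x_i-y_i'|<z$. Then $G_1<z$ on the whole segment between $x_i$ and $y_i'$, so this segment contains no point at which $G_1>z$. In the exceptional case, also $x_1\ne0$. It follows that $y_1<x_1<y_2<\dots<y_j<x_j$, with $G(y_i)>z>G(x_i)$. Thus $d_z(G_2)\le d_z(G)$, and \eqref{eq:banach} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The function $e$ has one sign and integral $k=0$, so it vanishes almost everywhere. Proposition \ref{prop:dec} gives $\theta=\theta_{RK}$ and $\tau=-A/q$. By the quotient rule, the kink of $E[W\mid R=r]$ equals $s\int(w-E[W\mid R=0])e\,d\lambda$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The members of $\mathcal G(0)$ are the nondecreasing functions from $0$ to $k$ that lie between $\ell$ and $h$. Each of them satisfies $\underline G\le G\le\overline G$.

Conversely, suppose that $\underline G\le\overline G$. Then both envelopes are nondecreasing, take values in $[0,k]$, and lie between $\ell$ and $h$. After their values at $0$ and $1$ are set to $0$ and $k$, both belong to $\mathcal G(0)$. They are continuous on $(0,1)$. Lemma \ref{lem:red} and \eqref{eq:dec} now give all the claims.
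\end{proof}

\section{Appendix. General case}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The function $\tilde h$ is lower semicontinuous, so runs are relatively open intervals. A run containing $1$ is forced, because $\tilde\ell(1)=\tilde h(1)$. Each run at level $z$ is contained in a run at any lower level. The larger run is at least as long, and it is forced if the smaller one is.

\emph{Step 1: necessity and the upper bound.} Let $G\in\mathcal G(\Gamma)$. The set $\{G>z\}$ is contained in the union of the runs at level $z$, and it meets every forced run. Call a run \emph{used} if $\{G>z\}$ meets it.

If a used run does not contain $1$, then $G\le\tilde h\le z$ at its right endpoint. Each such run therefore gives a separate downward crossing of $z$. By \eqref{eq:banach},
\begin{equation}\label{eq:budget}
\Gamma_0+\int\#\{\text{used free runs at level }z\}\,dz\le V(G)\le\Gamma .
\end{equation}
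In particular $\Gamma\ge\Gamma_0$. Put $B=\Gamma-\Gamma_0$.

Let $c_G(t)$ be defined like $c(t)$, counting only used runs. Then $c_G(t)\le\min\{c(t),B\}$ by \eqref{eq:budget}. The union of the forced runs at level $z$ lies between $\{G_0>z\}$ and $\{G_0\ge z\}$. So its length equals that of $\{G_0>z\}$ for almost every $z$. Integrating over levels,
\[
\int_0^1(G-G_0)\,dy\le\int\sum_{\substack{I\text{ used and free}\\ \text{at level }z}}|I|\,dz
=\int_0^1c_G(t)\,dt\le\int_0^1\min\{c(t),B\}\,dt .
\]
Thus \eqref{eq:main} is an upper bound.

\emph{Step 2: a family of feasible functions.} Fix $t\in(0,1]$ with $c(t)<\infty$. Let $S_z$ be the union of the runs at level $z$ that are forced or longer than $t$. These sets decrease with $z$. Define
\[
G^t(y)=\sup\{z:y\in S_z\}.
\]
Since $\{\tilde\ell>z\}\subset S_z\subset\{\tilde h>z\}$, we have $\tilde\ell\le G^t\le\tilde h$. For any finite increasing sequence $(y_i)$,
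\[
\sum_i\bigl(G^t(y_i)-G^t(y_{i+1})\bigr)_+=\int\#\{i:\ y_i\in S_z,\ y_{i+1}\notin S_z\}\,dz .
\]
The indices counted on the right correspond to distinct runs of $S_z$ that do not contain $1$. Therefore
\begin{equation}\label{eq:family}
V(G^t)\le\Gamma_0+c(t),\qquad
\int_0^1(G^t-G_0)\,dy=\int_0^1\min\{c(x),c(t)\}\,dx .
\end{equation}
The equality holds because the free runs in $S_z$ that are longer than $x$ are exactly the free runs longer than $\max(x,t)$.

For $t=1$ we have $c(1)=0$ and $G^1=G_0$. So $G_0\in\mathcal G(\Gamma_0)$, and Lemma \ref{lem:red} shows that the identified set is nonempty whenever $\Gamma\ge\Gamma_0$.

\emph{Step 3: sharpness.} Suppose first that $\tau_U=\infty$. Then $(0,1)$ is a free run at all large levels, so $c=\infty$ on $(0,1)$. The function $G_0+B\,1_{(0,1)}$ belongs to $\mathcal G(\Gamma)$ and attains \eqref{eq:main}.

Now let $\tau_U$ be finite. Free runs occur only in a bounded range of levels, and at most $1/t$ runs per level are longer than $t$. Hence $c$ is finite, nonincreasing and right-continuous on $(0,1]$. If $c(t)\le B$ for all $t>0$, let $t\downarrow0$ in \eqref{eq:family}.

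Otherwise let $t^*=\inf\{t:c(t)\le B\}>0$. For $0<t<t^*$ we have $c(t^*)\le B<c(t)$. Choose $\alpha\in[0,1]$ with $\alpha c(t)+(1-\alpha)c(t^*)=B$. By convexity of $V$, the function $\alpha G^t+(1-\alpha)G^{t^*}$ belongs to $\mathcal G(\Gamma)$. By \eqref{eq:family}, its integral exceeds that of $G_0$ by
\[
\int_0^1\Bigl(\alpha\min\{c(x),c(t)\}+(1-\alpha)\min\{c(x),c(t^*)\}\Bigr)dx .
\]
The integrand equals $B$ for $x\le t$, equals $c(x)$ for $x\ge t^*$, and lies in $[0,B]$ in between. Letting $t\uparrow t^*$ gives \eqref{eq:main}.

\emph{Step 4: the lower bound.} Replacing $Y$ by $1-Y$ leaves $e$ unchanged and reverses the sign of $D$. This is a bijection between admissible models for the two problems, and it reverses the sign of $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Integration by parts gives $\theta_{RK}=k-\int_0^1A\,dy-k\bar Y$.

(i) Here the forced runs are those containing $0$ or $1$. This gives $\Gamma_0=k_-$ and $G_0=k_+$ on $(0,1)$, while $c=\infty$ on $(0,1)$. Hence $\overline\theta=k-\int A+\Gamma$. The reflected problem has $k-A(1-y)$ in place of $A(y)$, so $\underline\theta=-\int A-\Gamma$.

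(ii) Apply Theorem \ref{thm:one} with $\ell=A$ and $h=\infty$, using $A(0)=0$.

(iii) With $\tau_L=\tau_U=0$, the only possible member of $\mathcal G(\Gamma)$ is $A$. Apply Lemma \ref{lem:red}.
\end{proof}

\section{Appendix. Comparison with discontinuity designs}

Write $R^*(0)$ for the running variable without manipulation. Consider the requirement that every manipulator moves from below the threshold to above it. This is monotone in the sense of McCrary (2008) and one-sided in the sense of Ishihara and Sawada (2020).

\begin{proposition}
Replace Assumption \ref{ass:sort} by this requirement, together with differentiability in $L^1(\lambda)$ of the density of $(R^*(0),U)$ at $r=0$. For any data satisfying Assumption \ref{ass:reg}(iii), the closure of the identified set is $[\tau_L,\tau_U]\cap\mathbb R$.
\end{proposition}

\begin{proof}
Assumption \ref{ass:eff} places $\theta$ in this interval. Fix a finite $\tau_0\in[\tau_L,\tau_U]$. Let $G=A+\tau_0q$ on $(0,1)$, with $G(0)=0$ and $G(1)=k$. Then $G\in\mathcal G(\Gamma)$ for some finite $\Gamma$, and $\int(G-A)\,dy=\tau_0$. Lemma \ref{lem:red} supplies models that reproduce the data and have $\theta$ arbitrarily close to $\tau_0$.

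In such a model, put $d=g_+-g_-$, which is bounded, and define
\[
f_0(r,u)=f(r,u)+r_-\,d_-(u)-r_+\,d_+(u).
\]
This is positive in a small window around $0$. Its left and right derivatives at $0$ are $g_--d_-$ and $g_+-d_+$, which are equal. Take $f_0$ as the density of $(R^*(0),U)$ in the window.

A unit at $r<0$ in the window moves beyond its right end with probability $r_-d_-(u)/f_0(r,u)$. Units from beyond its left end arrive at $r>0$ with density $r_+d_+(u)$. All moves cross the threshold upward, and the resulting density in the window is $f$.
\end{proof}

\end{document}
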